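\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{conventions}{Conventions}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\hq}{/\!\!/}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
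\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator*{\colim}{colim}

\title{Chromatic Betti numbers and stability for configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a stability theorem for the Morava $K$-theory of unordered configuration spaces, at every height $h$. For an orientable manifold $M$, open or closed, the dimension of $K(h)_*(B_k(M))$ is eventually a quasi-polynomial in $k$. This holds at every odd prime when $M$ has odd dimension, and outside a finite set of primes independent of $h$ when $M$ has even dimension. At large primes we express the degree in terms of $h$ and the Betti numbers of $M$: exactly in odd dimensions, and in even dimensions up to an error that vanishes with the odd Betti numbers.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the space
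$$B_k(M)=\{S\subseteq M:\ |S|=k\}$$
of unordered configurations in a manifold $M$, as seen by Morava $K$-theory. Fix an odd prime $p$ and a height $h\geq1$, and put
$$\beta_k(M)=\dim_{K(h)_*}K(h)_*(B_k(M)).$$
Call $p$ \emph{large} for the $n$-manifold $M$ if $p>(n+1)(n+2)$ and $H_*(M;\Z)$ has no $p$-torsion. This condition excludes finitely many primes and does not involve $h$.

\begin{theorem}\label{main}
Let $M$ be an orientable $n$-manifold. If $n$ is odd, or if $p$ is large for $M$, then $\beta_k(M)$ agrees with a quasi-polynomial in $k$ for all sufficiently large $k$.
\end{theorem}

A quasi-polynomial is a function that is polynomial on each residue class modulo some integer, and its degree is the largest of the degrees that occur. For even $n$ and the remaining odd primes we prove only that $\beta_k(M)$ is bounded by a polynomial (Proposition \ref{odd}). We do not treat $p=2$ or non-orientable manifolds.

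The rational homology of $B_k(M)$ is well understood. Extending work of B\"odigheimer--Cohen--Taylor \cite{BCT} and F\'elix--Thomas \cite{FT}, Knudsen \cite{Knudsen} identified it with the homology of a Lie algebra built from the cup product of $M$. He deduced the stability theorem of Church \cite{Church} and Randal-Williams \cite{RW1}. Modulo $p$, stability in a fixed degree gives way to periodicity \cite{Nagpal}. Morava $K$-theory is periodic, so it has no range of low degrees in which to stabilize, and Theorem \ref{main} concerns all degrees at once. The corresponding statement for mod $p$ homology is false: by Cohen's calculation \cite{CLM}, the total mod $p$ Betti number of $B_k(\mathbb{R}^2)$ grows faster than any polynomial.

For $M=\mathbb{R}^n$, the study of $\beta_k(M)$ is Ravenel's problem on the Morava $K$-theory of iterated loop spaces of spheres \cite{Ravenel}. It was solved for $n=2$ by Yamaguchi \cite{Yamaguchi}, for $n=3,4$ by Tamaki \cite{Tamaki}, and for $h=1$ by Langsetmo \cite{Langsetmo}. Brantner, Hahn and Knudsen \cite{BHK} carried the Lie algebra method into chromatic homotopy theory. They calculated the case $k=p$ for Euclidean spaces and punctured surfaces, and they posed the problems of passing to larger $k$ and to other manifolds. Our second theorem gives the rate of growth in $k$. Define integers $e(m)$ by
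$$\sum_{m\geq0}e(m)z^m=\frac{z}{(1-z)^h(1-z^2)}.$$

\begin{theorem}\label{degree}
Let $M$ be an orientable $n$-manifold with Betti numbers $b_i$, and let $p$ be large for $M$. Let $d-1$ be the degree of the quasi-polynomial of Theorem \ref{main}.
\begin{itemize}
\item If $n$ is odd, then $d=\sum_i b_i\,e(n-i)$.
\item If $n$ is even, then
$$d=\sum_{i<n}b_i\binom{n-i+h-1}{h}-\delta,\qquad 0\leq\delta\leq\sum_{i\ \odd}b_i\,e(n-i).$$
Moreover $\delta=0$ if the rational cup product $H_c^{\ev}(M)\otimes H_c^{\odd}(M)\to H_c^{\odd}(M)$ vanishes.
\end{itemize}
\end{theorem}

As in characteristic zero, the difficult case is that of even dimension, where the cup product intervenes. There we present the cohomology of all the $B_k(M)$ together as the functions on the fiber of a quadratic map between two abelian groups. This presentation is a relative of Knudsen's two-step nilpotent Lie algebra and of Randal-Williams' description of configuration spaces as a quotient of a symmetric product \cite{RW2}. The resulting spectral sequence has infinitely many multiplicative generators, and we do not calculate its differentials. We show instead that they commute with translation by a subgroup of finite index, so that the spectral sequence descends to one with finitely many columns. Rationally there is no such symmetry. The use of translation operators to prove periodicity has a precedent in the work of Nagpal--Snowden on symmetric groups \cite{NS}.

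The obstructions to translation lie in odd degree. They vanish in large weight because the Morava $K$-theory of an iterated loop space of an odd sphere has only finitely many odd generators. We prove the form of this fact that we need, using Rezk's Koszul resolution for power operations \cite{RezkKoszul}. That proof treats the Dieudonn\'e module of a Hopf algebra as a half-exact functor, an idea we take from Goerss--Lannes--Morel \cite{GLM} and Bousfield \cite{Bousfield}.

In \S2 we set up the algebra and state two results on Hopf algebras. The main theorems are proved in \S3, assuming these results and the existence of translations. Translations are constructed in \S4. After the examples of \S5, we prove the two results on Hopf algebras in \S6, which does not depend on \S\S3--5.

\begin{conventions}\leavevmode
\begin{enumerate}
\item A manifold is the interior of a nonempty compact smooth manifold with boundary, of positive dimension. We take it to be connected, since $\sum_k\beta_k(M)z^k$ is multiplicative for disjoint unions. Its one-point compactification is $M^+$.
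\item $E$ is the Lubin--Tate spectrum of the Honda formal group of height $h$ over $\F$. Thus $\pi_*E=\OO[\beta^{\pm1}]$, where $\OO=\Z_p[[u_1,\dots,u_{h-1}]]$ has maximal ideal $\m$. Tensor products of spectra are taken over $E$ and are $K(h)$-localized.
\item Since $p$ is odd, $K=E/\m$ is a homotopy commutative $E$-algebra \cite{StrMU}. For an $E$-module $N$, we write $KN$ for the $\Z/2$-graded vector space $\pi_*(K\otimes N)/(\beta-1)$. This functor is symmetric monoidal.
\item Objects carry a further grading by \emph{weight}, which does not affect signs. The words even and odd refer to the $\Z/2$-grading. We write $P(V)=\sum_w\dim V(w)z^w$.
\end{enumerate}
\end{conventions}

\section{Weighted Algebras}

\subsection{Algebras and schemes}

An \emph{algebra} is a weighted $K(h)$-local $E_\infty$-$E$-algebra $R=\bigoplus_{w\geq0}R(w)$ with $R(0)=E$. The $\infty$-category of algebras is pointed by $E$, has coproduct $\otimes$, and is tensored over pointed spaces. In particular $\Sigma R=E\otimes_RE$. The free algebra on a module $N$ of positive weight is $\PP(N)$.

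We call objects of the opposite category \emph{schemes}. For $\mathcal X=\Spec R$ we write $R_{\mathcal X}=R$, $K\mathcal X=KR$ and $\mathcal X(Z)=\Map(R,Z)$. Thus $\Map_*(X,\mathcal X)=\Spec(X\otimes R)$. Apart from the test algebras $Z$, all our algebras have finite-dimensional $KR(w)$.

Let $\A_d=\Spec E[x]$, where $E[x]$ is the monoid algebra of $\mathbb N$ with $x$ in weight $d$, and let $\A=\A_1$. Multiplication of monomials gives pairings $\A_d(Z)\wedge\A_{d'}(Z)\to\A_{d+d'}(Z)$. The fiber of the $c$th power map $\A\to\A_c$ is $\J_c=\Spec E[x]/x^c$. Let $\LL$ be the spectrum of the free algebra on one class of weight $1$. The element $x$ gives a map $u:\A\to\LL$, whose map of algebras is an equivalence in weights below $p$.

An algebra concentrated in weights $0$ and $1$ is determined by its weight $1$ part, so
$$\J_2=\Spec(E\oplus E),\qquad \Omega\A=\Spec(E\oplus\Sigma E).$$
The link with configuration spaces is well known; compare \cite{Kuhn}.

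\begin{proposition}\label{model}
Let $M$ be an orientable $n$-manifold. Then $\bigoplus_kK^*(B_k(M))$ is isomorphic to $K\Map_*(M^+,\J_2)$ if $n$ is even and to $K\Map_*(M^+,\Omega\A)$ if $n$ is odd, with $k$ corresponding to weight.
\end{proposition}

\begin{proof}
The weight $k$ part of $X\otimes(E\oplus V)$ is $(X^{\wedge k}/\text{fat diagonal})\otimes_{h\Sigma_k}V^{\otimes k}$. This is clear for a finite pointed set $X$, and it follows in general by geometric realization. Take $X=M^+$ and $V=\Sigma^{-n}E$. Since $2$ is invertible, an orientation identifies the parametrized module $\Sigma^{-TM}E$ with $V$. By Atiyah duality the weight $k$ part is the $E$-linear dual of $E\wedge B_k(M)_+$. Finally, $E$ is $2$-periodic.
\end{proof}

\subsection{A spectral sequence}

For a map of algebras $R\to R'$, filter $R'$ by the modules $R_{\geq a}\otimes_RR'$, where $R_{\geq a}$ is the part of weight at least $a$. This gives a multiplicative spectral sequence, finite in each weight,
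\begin{equation}\label{ss}
E_1=KR\otimes K(E\otimes_RR')\Longrightarrow KR'.
\end{equation}
Its differential $d_r$ raises the weight of the first factor by $r$. For the fiber of a map of schemes $q:\mathcal X\to\mathcal X'$, it reads $K\mathcal X\otimes K\Omega\mathcal X'\Rightarrow K\fib(q)$. It is then a spectral sequence of $K\mathcal X$-modules and of $K\Omega\mathcal X'$-comodules.

\subsection{Hopf algebras}\label{hopf}

Our Hopf algebras are commutative, weighted, connected and of finite type over $\F$. We use the following standard facts \cite{MM,Schoeller,Bousfield}.

By Borel's theorem, such an $H$ is a tensor product of exterior algebras on odd generators and of polynomial algebras, possibly truncated, on even generators. Hence $H$ is a coherent ring, and every finitely presented module is extended from the product of finitely many of these factors.

The bicommutative Hopf algebras form an abelian category, with cokernels written $H\hq H'$. Each is free over any Hopf subalgebra. Each splits naturally as $H^{\ev}\otimes\Lambda(P)$, where $H^{\ev}$ is even and the space $P$ of odd primitives maps isomorphically to the odd indecomposables.

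Let $D_N(H)$ be the group of \emph{curves of length $N$}, that is, of graded algebra maps $H\to\F[\tau]/\tau^{N+1}$ with $\tau$ even of weight $1$. On even bicommutative Hopf algebras the functors $D_N$ are exact and jointly faithful, and the coefficients of the curves generate the dual $H^\vee$. We abbreviate $D_N(KR)$ to $D_N(R)$.

\begin{lemma}\label{euler}
Suppose that $\sum_w(\dim H(w)_{\ev}-\dim H(w)_{\odd})z^w=(1-z)^\chi$, and let $w_1,w_2,\dots$ be the weights of the odd generators of $H$. Then, for $N\geq1$,
$$P(H)=(1-z)^\chi\prod_i\frac{1+z^{w_i}}{1-z^{w_i}},\qquad \#\{i:w_i\leq N\}=\chi+\log_p|D_N(H)|.$$
\end{lemma}

\begin{proof}
Let the even generators have weights $v_j$ and be truncated in weights $v_j'\leq\infty$. The hypothesis says that $\prod_j(1-z^{v_j'})(1-z^{v_j})^{-1}\prod_i(1-z^{w_i})=(1-z)^\chi$, which gives the first formula. For the second, count the factors with exponent at most $N$, and note that $\log_p|D_N(H)|=\#\{j:v_j\leq N<v_j'\}$.
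\end{proof}

For $m\geq0$ put
$$H_m=K\Omega^{m+1}\A.$$
This is a bicommutative Hopf algebra. As in Proposition \ref{model}, it is the sum of the Morava $K$-cohomologies of the Snaith summands of an $m$-fold loop space of an odd sphere. We have $P(H_0)=1+z$, and $H_1$ is even with $P(H_1)=(1-z)^{-1}$. By \eqref{ss}, Lemma \ref{euler} applies to $H_m$ with $\chi=(-1)^m$. The next two results are proved in \S\ref{deferred}.

\begin{theorem}\label{exact}
Let $R\to R'\to R''$ be the double suspension of a cofiber sequence of algebras. The kernel of $KR'\hq KR\to KR''$ is generated by odd primitives. In particular, $D_N(R'')\to D_N(R')\to D_N(R)$ is exact.
\end{theorem}

\begin{theorem}\label{finite}
\begin{enumerate}
\item $H_m$ has finitely many odd generators. The pole of $P(H_m)$ at $z=1$ has order at most $e(m)$, with equality if $m<2p$.
\item The endomorphism $[p^{e(m)}]$ of $H_m^{\ev}$ is trivial.
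\item If $m$ is even, every element of positive weight in $H_m^\vee$ is nilpotent.
\end{enumerate}
\end{theorem}

We will also use one step of the proof, namely that $E[x]$ has cells only in weights $1,p,\dots,p^h$ (Proposition \ref{cells}). Consequently $\A(Z)$ is, naturally in $Z$, the top of a finite tower of principal fibrations whose fibers have the form $\Map_E(N_j,Z(p^j))$.

\section{Configuration Spaces}

\subsection{Odd dimensions}

\begin{proposition}\label{odd}
Let $M$ be an orientable $n$-manifold and $p$ any odd prime. Then $\beta_k(M)$ is bounded by a polynomial in $k$. If $n$ is odd, there are finitely many positive integers $w_i$ such that
$$\sum_k\beta_k(M)z^k=(1-z)^{-\chi(M)}\prod_i\frac{1+z^{w_i}}{1-z^{w_i}}.$$
\end{proposition}

\begin{proof}
Let $X$ be a finite pointed complex. Applying \eqref{ss} one cell at a time bounds $P(K\Map_*(X,\A))$, coefficientwise, by a finite product of series $P(K\Omega^m\A)$. These have polynomially bounded coefficients, by Theorem \ref{finite} and Lemma \ref{euler}. Taking $X=\Sigma M^+$ gives the bound for $n$ odd. For $n$ even, apply \eqref{ss} to the squaring map $\Map_*(M^+,\A)\to\Map_*(M^+,\A_2)$.

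For $n$ odd, $K\Map_*(M^+,\Omega\A)$ is a Hopf algebra. By \eqref{ss} it satisfies the hypothesis of Lemma \ref{euler} with $\chi=\chi(M^+)-1=-\chi(M)$. If it had infinitely many odd generators, its series would exceed every power of $(1-z)^{-1}$ as $z\to1$, contradicting the bound.
\end{proof}

\subsection{A quadratic model}\label{quadratic}

For the rest of \S3 and in \S4, the prime $p$ is large for $M$.

Let $\mu\subseteq\Z_p^\times$ be the group of $(p-1)$st roots of unity. Its order is prime to $p$, so it lifts uniquely to the strict units of $E$. It therefore acts naturally on all algebras, $\lambda$ acting by $\lambda^w$ in weight $w$. We say that the $\lambda^d$-eigenspace of a representation has \emph{exponent} $d$. Write $\hat C$ for $p$-completed reduced chains. The following is an elementary case of tame homotopy theory \cite{Dwyer}.

\begin{lemma}\label{tame}
Let $Y$ be the base component of $\A(Z)$, of $\A_2(Z)$, or (for $n\geq2$) of $\J_{n+1}(Z)$, and let $d=1,2,1$ respectively. Let $L(Y)$ be the summand of $\hat C(Y)$ of exponent $d$. For $i\leq n$, the Hurewicz map identifies $H_iL(Y)$ with $\pi_iY$ in the first two cases and with $\pi_i\A(Z)$ in the third.
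\end{lemma}

\begin{proof}
The tower at the end of \S\ref{hopf} shows that $Y$ is nilpotent and $p$-complete. It also shows that the exponents of its homotopy groups lie in $\{1\}$, $\{2\}$ or $\{1,n+1\}$ respectively. In the last case the part of exponent $1$ is $\pi_i\A(Z)$. No sum of two exponents is an exponent, so commutators and the action of $\pi_1$ are trivial, and $Y$ is simple.

Let $\pi$ have exponent $a$. In degrees at most $n+2$, Cartan's calculation shows that $H_*(K(\pi,i);\F)$ is the free divided power algebra on $\pi/p$ and $\pi[p]$, in degrees $i$ and $i+1$. A product of $j$ generators has exponent $ja$. For $2\leq j\leq n+2$, a sum of $j$ of our exponents lies strictly between $d$ and $p$, so it is not congruent to $d$ modulo $p-1$. Hence, for each Postnikov layer of $Y$, the part of exponent $d$ of the Hurewicz map is bijective for $i\leq n$ and surjective for $i=n+1$. For the same reason, the mixed terms in the Serre spectral sequences of the Postnikov tower have no part of exponent $d$ in degrees at most $n+2$. The five lemma completes the proof.
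\end{proof}

If $M$ is open, let $X=M^+$ and let $\T$ be a point. If $M$ is closed, let $X$ be $M$ with a base point and let $\T=\J_2$. In both cases $X$ is connected, of dimension $n$, with free $p$-adic homology. Let $m_1,m_2,\dots\geq1$ be the degrees of a basis of its reduced homology. The degree $m$ occurs $b_{n-m}$ times. Put
$$\G=\prod_i\Omega^{m_i}\A,\qquad \G'=\prod_i\Omega^{m_i}\A_2,\qquad \V=\prod_i\Omega^{m_i}\LL.$$
These are abelian groups in the homotopy category of schemes. We have $\pi_0\G(Z)=\bigoplus_m\tilde H^m(X;\pi_m\A(Z))$, and likewise for the others. We define maps between them by the Yoneda lemma.

Give the two factors of $\LL\times\J_2$ separate weights, and give the coordinate of $\A_2$ biweight $(1,1)$. Since $R_{\J_2}$ vanishes above weight $1$, there is a unique bigraded multiplication $\LL\times\J_2\to\A_2$. It factors through the smash product of values, and on $\A\times\J_2$ it is the product of monomials. It is null on $\LL\times\Omega\A_2$, because the cells of $E[x]$ have odd weight and $R_{\Omega\A_2}$ has even weights. Squaring factors through a reduced diagonal, so it is zero on $\pi_m$ for $m\geq1$. Hence $\pi_m\A(Z)$ is the cokernel of $\pi_m\Omega\A_2(Z)\to\pi_m\J_2(Z)$. We obtain, for $a,m\geq1$, pairings
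$$\pi_a\LL(Z)\times\pi_m\A(Z)\to\pi_{a+m}\A_2(Z),\qquad \pi_a\LL(Z)\times\pi_0\J_2(Z)\to\pi_a\A_2(Z).$$
Combine the first with the cup product of $X$, and apply the second componentwise. The results are bigraded maps
$$b:\V\times\G\to\G',\qquad b_0:\V\times\T\to\G'.$$
The map $b$ is biadditive, and $b_0$ is additive in its first variable. The pairing $b(ug,g')$ is symmetric, since it is the cup product formed with the multiplication of monomials.

\begin{proposition}\label{quad}
There is an equivalence $\Map_*(X,\A)\simeq\G$. For $n$ even, $\Map_*(M^+,\J_2)$ is the fiber of
$$q:\T\times\G\to\G',\qquad q(\epsilon,g)=b(ug,g)+2b_0(ug,\epsilon).$$
\end{proposition}

\begin{proof}
Fix an equivalence of $\hat C(X)$ with its homology. For $Y$ the base component of $\A(Z)$, Lemma \ref{tame} gives natural bijections
$$[X,Y]_*\cong[\hat C(X),L(Y)]\cong\pi_0\G(Z).$$
This proves the first claim, and the same argument applies to $\A_2$.

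Let $Y'$ be the base component of $\A_2(Z)$. The square of $g:X\to Y$ corresponds to
$$\hat C(X)\to\hat C(X)^{\otimes2}\to\hat C(Y\wedge Y)\to L(Y').$$
The last map factors through the summand of exponent $2$, which agrees with the completion of $L(Y)^{\otimes2}$ in degrees at most $n$. Since $X$ has free homology, the composite is the cup square $b(ug,g)$. This settles the open case.

Let $M$ be closed. Let $\mathcal X$ be the scheme of maps $M\to\A$ equipped with a lift to $\J_2$ at the base point. Then $\Map_*(M^+,\J_2)$ is the fiber of the squaring map $\mathcal X\to\Map_*(X,\A_2)=\G'$.

Put $Z=R_\G$ and $Z'=R_{\T\times\G}$, with universal elements $g:X\to\A(Z)$ and $\epsilon\in\J_2(Z')$. The power $g^{n+1}$ factors through the $n$-connected space $X^{\wedge(n+1)}$, so $g$ lifts to $\tilde g:X\to\J_{n+1}(Z)$. The algebra of $\J_2\times\J_{n+1}$ is concentrated in weights below $p$, where $E[x]$ is free. So there is an addition map $\J_2\times\J_{n+1}\to\A$. Now $\epsilon+\tilde g$ defines a map $\T\times\G\to\mathcal X$ over $\T$. It is an equivalence over the origin of $\T$, and hence an equivalence by \eqref{ss}.

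It remains to calculate $(\epsilon+\tilde g)^2$. Let a second copy of $\mu$ act on $Z'$ through $Z$ alone. For this action, $\pi_i\A_2(Z')$ is the sum of $\pi_i\A_2(Z)$, of exponent $2$, and a part of exponent $1$. The component of exponent $2$ is found by setting $\epsilon=0$, and it is $b(ug,g)$.

The pointed map $\J_{n+1}(Z)\to\A_2(Z')$ given by $y\mapsto(\epsilon+y)^2$ is equivariant. By Lemma \ref{tame}, the component of exponent $1$ is therefore the image of $g$ under the induced homomorphisms from $\pi_m\A(Z)$ to the part of exponent $1$ in $\pi_m\A_2(Z')$. To evaluate these, lift a class to $\pi_m\J_2(Z)$. On $\J_2\times\J_2$ the maps $(\epsilon+y)^2$ and $2y\epsilon$ agree, again by freeness in low weights. So this component is $2b_0(ug,\epsilon)$.
\end{proof}

\subsection{The main result}

Put $H=K\G$ and $H'=K\Omega\G'$. Then $H=\bigotimes_iH_{m_i-1}$, and $H'$ is $\bigotimes_iH_{m_i}$ with weights doubled. We study the spectral sequence
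\begin{equation}\label{mainss}
E_1=K\T\otimes H\otimes H'\Longrightarrow K\fib(q).
\end{equation}
The following is proved in \S\ref{coalg}.

\begin{theorem}\label{translation}
There is a finite-dimensional Hopf subalgebra $H_f\subseteq H$ such that the coaction of $H\hq H_f$ on $E_1$, given by the coproduct of $H$, commutes with all differentials of \eqref{mainss}. The same holds if $q$ is composed with the projection of $\G'$ to a subproduct.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We must show that $\sum_k\beta_k(M)z^k$ is a rational function whose poles are roots of unity. For $n$ odd this is Proposition \ref{odd}, so let $n$ be even.

By Theorem \ref{translation}, each page of \eqref{mainss} is an $H$-module with a compatible coaction of $H\hq H_f$. Since $H$ is free over $H_f$, faithfully flat descent applies \cite{Takeuchi}. Taking the invariants of the coaction is an equivalence from such objects to $H_f$-modules, with inverse $H\otimes_{H_f}-$. Hence $E_r=H\otimes_{H_f}E'_r$ for a spectral sequence of $H'$-comodules with
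$$E'_1=K\T\otimes H_f\otimes H'.$$
This has finitely many columns, so it has finitely many nonzero differentials.

The dual of $E_1'$ is a finitely generated free module over the commutative Hopf algebra $U=(H')^\vee$. As $U$ is coherent, the dual of $E'_\infty$ is finitely presented. It therefore has the form $U\otimes_{U_f}F$, where $U_f$ is the product of finitely many factors in a Borel decomposition of $U$ and $F$ is a finitely generated $U_f$-module. By Propositions \ref{model} and \ref{quad},
\begin{equation}\label{formula}
\sum_k\beta_k(M)z^k=\frac{P(H)}{P(H_f)}\cdot\frac{P(U)}{P(U_f)}\cdot P(F).
\end{equation}
The four Hopf algebra series are finite products of powers of polynomials $1-z^w$, by Theorem \ref{finite}(1), Lemma \ref{euler} and Borel's theorem. The Hilbert--Serre theorem applies to $P(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
The coefficients are nonnegative, so $d$ is the order of the pole at $z=1$.

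Let $n$ be odd. Looping the first claim of Proposition \ref{quad} identifies $\Map_*(X,\Omega\A)$ with $\Omega\G$. If $M$ is closed, constant maps split off one more factor $\Omega\A$. Thus
$$\sum_k\beta_k(M)z^k=\prod_iP(H_{n-i})^{b_i},$$
and Theorem \ref{finite}(1) applies, since $n<2p$.

Let $n$ be even. The poles of $P(H)$ and $P(U)$ have orders $\sum e(m_i-1)$ and $\sum e(m_i)$, and
$$e(m-1)+e(m)=\binom{m+h-1}{h}.$$
Since $F$ is finitely generated, \eqref{formula} gives $\delta\geq0$.

Write $U=U'\otimes U''$, where $U'$ collects the factors with $m_i$ even, and choose the Borel decomposition accordingly. By Theorem \ref{finite}(3), $U_f\cap U'$ is finite-dimensional. Also $F\neq0$, since the unit survives. Hence the last two factors of \eqref{formula} together have a pole of order at least that of $P(U')$. This is the upper bound on $\delta$.

If the stated cup products vanish, then so do the components of $q$ with $m_i$ odd. (For $M$ closed the hypothesis forces all $m_i$ to be even.) So $\fib(q)$ is the product of the corresponding schemes $\Omega^{m_i+1}\A_2$ with the fiber of the remaining components. The preceding argument applies to that fiber with $U=U'$, and it gives $\delta=0$.
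\end{proof}

\section{Coalgebraic Structure}\label{coalg}

We now prove Theorem \ref{translation}. The failure of $q$ to be translation invariant is measured by
\begin{equation}\label{polar}
q(\epsilon,g+g')=q(\epsilon,g)+b(ug',2g+g')+2b_0(ug',\epsilon).
\end{equation}
Both error terms take $ug'\in\V$ as their first argument, and $R_\V$ is a free algebra. We show that the torsors they define split, as modules, once this argument is restricted to the even part of $\V$ and finitely many generators there are killed.

\subsection{Splitting the error terms}

Let $\V^{\ev}\subseteq\V$ be the product of the factors with $m_i$ even, and put $O=R_{\V^{\ev}}$. The homotopy of $O$ is polynomial on even classes, finitely many in each weight (see \S\ref{power}).

By Theorem \ref{finite}(1), we may choose $N\geq2$ greater than the weight of every odd generator of $H$ and of $H'$. Let $x_1,\dots,x_a$ be the generators of $\pi_*O$ of weight below $N$, and put
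$$Q=O/(x_1,\dots,x_a).$$
This regular quotient of an even algebra has a unital product $Q\otimes_OQ\to Q$ \cite{StrMU}. The ring $KQ$ is even, and it vanishes in weights $1,\dots,N-1$.

\begin{proposition}\label{split}
Let $f:\V^{\ev}\times\mathcal S\to\G'$ be either $b$, with $\mathcal S=\G$, or $2b_0$, with $\mathcal S=\T$. There is a map of $O\otimes R_{\mathcal S}$-modules $R_{\fib(f)}\to K\otimes Q\otimes R_{\mathcal S}$ sending $1$ to $1$.
\end{proposition}

\begin{proof}
Write $R=R_{\fib(f)}$. The weight filtration of $Q$ gives a multiplicative spectral sequence of $H'$-comodules
$$E_1=KQ\otimes K\mathcal S\otimes H'\Longrightarrow K(Q\otimes_OR),$$
in which $KQ\otimes K\mathcal S$ consists of permanent cycles. We claim that it collapses.

Suppose that the differentials before $d_r$ vanish. Then $d_r$ is determined by its restriction to $H'$. As it is a comodule map, it is determined by its composite with the counit of $H'$,
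$$\theta:H'\to KQ(r)\otimes K\mathcal S.$$
This is zero for $r<N$, so let $r\geq N$. Since $d_r$ is a derivation, $\theta$ kills decomposables. The map $f$ is bigraded, and $H'$ lies in biweights $(j,j)$. Hence $\theta$ is supported in biweight $(r,r)$ and takes values in $KQ(r)\otimes K\mathcal S(r)$. If $\mathcal S=\T$, this space is zero.

If $\mathcal S=\G$, additivity of $b$ in its second variable gives a map of $O$-algebras $R\to R\otimes_OR$. On first pages it induces the coproducts of $H$ and $H'$. In the spectral sequence for $Q\otimes_OR\otimes_OR$, the differentials up to $d_r$ are given by the Leibniz rule. Comparing the two spectral sequences shows that $\theta$ takes values in $KQ(r)$ tensored with the primitives of $H(r)$. These primitives are even, as are $KQ$ and the indecomposables of $H'$ of total weight $2r$. Since $d_r$ is odd, $\theta=0$. This proves the claim.

Lift a basis of $H'$ containing $1$ to $K(Q\otimes_OR)$. Using the product on $K\otimes Q$, each lift gives a map of $O\otimes R_{\mathcal S}$-modules from a shift of $K\otimes Q\otimes R_{\mathcal S}$ to $K\otimes Q\otimes_OR$. By the collapse, their sum is an equivalence. Project to the summand indexed by $1$.
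\end{proof}

Regard $Q$ as an $R_\V$-module by restriction to $\V^{\ev}$, and put
$$S=R_\G\otimes_{R_\V}Q.$$
The next result says that passing from $R_\G$ to $S$ loses only a finite part of $H$.

\begin{proposition}\label{kernel}
There is a finite-dimensional Hopf subalgebra $H_f\subseteq H$ such that the kernel of $H\to KS$ maps to zero in $H\hq H_f$.
\end{proposition}

\begin{proof}
The map is a tensor product of one map for each odd $m_i$ and one for all the even $m_i$ together. We treat these separately.

For $m=m_i$ odd, the factor of $S$ is the cofiber of $\Sigma^m\PP(E)\to\Sigma^mE[x]$. The algebra $K\Sigma^m\PP(E)$ is generated by odd classes. For $m\geq3$, Theorem \ref{exact} shows that the kernel lies in the ideal generated by the odd primitives of $H_{m-1}$. These generate a finite-dimensional Hopf subalgebra. For $m=1$, the algebra $H_0$ is itself finite-dimensional.

Now suppose that all $m_i$ are even, so that $S=R_\G/(x_1,\dots,x_a)$. We first show that each $x_i$ is nilpotent in $H$. The Verschiebung of $KO$ is surjective, because the dual Hopf algebra is polynomial. Hence $x_i^{p^e}$ lies in the image of $[p^e]$ for every $e$. For large $e$ it therefore maps to zero in $H$, by Theorem \ref{finite}(2).

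Let $I$ be the kernel of $H\to KS$. It annihilates $KS$, since $S$ has a unital product. As $H$ is coherent, the long exact sequences of the $x_i$ show that $KS$ is finitely presented, so $I$ is finitely generated. Let $y\in H$ be homogeneous and not nilpotent. A nilpotent operator on a nonzero module has nonzero cokernel, so the same sequences show that $KS[y^{-1}]\neq0$. Thus $y\notin I$, and $I$ is a nil ideal.

For some $e$, the image of $I$ in $H^{\ev}$ therefore lies in the ideal of elements with vanishing $p^e$th power. That ideal is generated by the positive part of the Hopf kernel of the $e$th power of Frobenius, and this Hopf kernel is a union of finite-dimensional Hopf subalgebras. One of them suffices, since $I$ is finitely generated. Adjoin the odd primitives of $H$ to obtain $H_f$.
\end{proof}

\subsection{Translations}

\begin{proof}[Proof of Theorem \ref{translation}]
Put $B=R_{\T\times\G}$ and $R=R_{\fib(q)}$. Let $\mathcal W$ be the fiber of the map $\T\times\G\times\G\to\G'\times\G'$ formed by the two error terms in \eqref{polar}. By that identity, $(\epsilon,g,g')\mapsto(\epsilon,g+g')$ lifts to a map $\fib(q)\times_{\T\times\G}\mathcal W\to\fib(q)$. This is a map of algebras
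$$R\to R\otimes_BR_{\mathcal W}$$
lying over the coaction $B\to B\otimes R_\G$.

Pull back the two maps of Proposition \ref{split} along $(ug',2g+g')$ and $(ug',\epsilon)$, and multiply them. We obtain a map of $B\otimes R_\G$-modules $R_{\mathcal W}\to K\otimes B\otimes S$ sending $1$ to $1$. Composing, and multiplying the copies of $K$, gives
$$\Phi:K\otimes R\to K\otimes R\otimes S.$$
This map is linear over the coaction of $B$. It therefore carries the filtration defining \eqref{mainss} to the tensor product of that filtration with the weight filtration of $S$. The latter is split, so $\Phi$ induces a map of spectral sequences
$$E_r\to E_r\otimes KS,$$
with differentials $d_r\otimes1$ on the right.

We identify this map on $E_1$. In filtration zero it is the coproduct of $H'$, followed by a weight-preserving map $H'\to\F$ sending $1$ to $1$. So it is the identity of $H'$. By linearity, the map on all of $E_1$ is the coproduct of $H$ followed by $H\to KS$.

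By Proposition \ref{kernel}, the projection $H\to H\hq H_f$ extends to a graded linear map on $KS$. Composing with it, we see that the coaction $E_1\to E_1\otimes H\hq H_f$ extends to a map of spectral sequences. Nothing in the argument changes if $\G'$ is replaced by a subproduct.
\end{proof}

\section{Examples}

In each example, $p$ is large for the manifold in question.

\subsection{Euclidean spaces and spheres}
For $\mathbb{R}^n$ and $S^n$, we have $d=e(n)$ if $n$ is odd and $d=\binom{n+h-1}{h}$ if $n$ is even. In particular, the Morava $K$-theory of the braid group on $k$ strands has dimension of order $k^h$. By Lemma \ref{euler}, $H_2$ has $e(2)+1=h+1$ odd generators, in agreement with \cite{Yamaguchi}.

\subsection{Surfaces}
For a once-punctured surface of genus $g$, the quasi-polynomial has degree $2g+h$. For the closed surface of genus $g$, the degree lies between $h$ and $2g+h$.

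\subsection{Simply connected four-manifolds}
For a closed simply connected $4$-manifold, the degree is $\binom{h+3}{3}+(h+1)b_2-1$. It does not depend on the intersection form. For example, the mod $p$ complex $K$-theory of $B_k(\mathbb{CP}^2)$ has dimension given by a quasi-polynomial of degree $5$ for large $k$.

\section{Two Results on Hopf Algebras}\label{deferred}

It remains to prove Theorems \ref{exact} and \ref{finite}.

\subsection{Exactness}

\begin{proof}[Proof of Theorem \ref{exact}]
The bar spectral sequence $E^2_s=\Tor_s^{KR}(KR',\F)\Rightarrow KR''$ is a spectral sequence of bicommutative Hopf algebras, and $E^\infty_0$ is the image of $KR'$. Let $C$ and $C'$ be the Hopf cokernel and kernel of $KR\to KR'$. Then $E^2=C\otimes\Tor^{C'}(\F,\F)$. By Borel's theorem, the second factor is exterior on odd classes of filtration $1$, tensored with divided powers on even classes of filtrations $1$ and $2$. Here parity is total parity. This is the case $r=2$ of the following claim:
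$$E^r=C^{\ev}\otimes\Lambda(P_r)\otimes\mathrm u(L_r)^\vee,$$
where $P_r$ lies in filtration at most $1$, and $\mathrm u(L_r)$ is the restricted enveloping algebra of an even abelian restricted Lie algebra of positive filtration, whose $p$th power map is injective in filtration at least $r$.

Assume the claim for $r$. Since $d^r$ is a derivation and a coderivation, its convolution with the antipode is a map from indecomposables to primitives. It vanishes on $P_r$ for filtration reasons. Hence $d^r=\sum_i\xi_i\partial_i$, where the $\xi_i\in P_r$ are linearly independent and homogeneous, and so are the even primitives $\partial_i$ of the dual. Each $\partial_i$ has filtration $r$ or $r+1$, so it lies in $L_r$.

Because $r+1<pr$, a homogeneous relation $\sum a_i\partial_i^{p^{e_i}}=0$ has all $e_i$ equal, and injectivity then makes it trivial. So the $\partial_i$ generate a polynomial Hopf subalgebra of $\mathrm u(L_r)$, and they form a regular sequence. The dual of $(E^r,d^r)$ is a Koszul complex on this sequence. Thus $E^{r+1}$ has the stated form, with $P_{r+1}=P_r/\langle\xi_i\rangle$ and with $L_{r+1}$ the quotient of $L_r$ by the span of the $\partial_i^{p^e}$.

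Suppose that $y\in L_r$ has filtration at least $r+1$ and $y^p=\sum a_i\partial_i^{p^{e_i}}$. Then all $e_i\geq1$, so $y=\sum a_i\partial_i^{p^{e_i-1}}$ by injectivity. This completes the induction. It shows that $E_0^\infty$ is a quotient of $C$ by odd primitives. The statement about curves follows from the exactness of $D_N$.
\end{proof}

\subsection{Power operations and cells}\label{power}

Let $G$ be the universal deformation over $\OO$, with a chosen coordinate. An isogeny between deformations will always be one that lifts a power of Frobenius. Let $A_r$ be the ring classifying isogenies of degree $p^r$, with source and target maps $s,t:\OO\to A_r$. Via $s$ it classifies subgroups of $G$ of order $p^r$, and it is free of rank $\nu_r$, the number of such subgroups in $(\mathbb Q_p/\Z_p)^h$. Let $c_r\in A_r$ be the derivative of the universal isogeny. We use the following theorems of Strickland and Rezk \cite{StrSym,RezkCong,RezkKoszul}; see \cite[\S2]{BR} for a summary.

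\begin{enumerate}
\item[(P1)] $\pi_*\PP(E)$ is polynomial, with $\nu_r$ generators of degree $0$ in each weight $p^r$. Its dual Hopf algebra is also polynomial. Its primitives form the ring $\Gamma=\bigoplus_r\Hom_\OO(A_r,\OO)$ of additive operations. In weight $p^r$, the map from primitives to indecomposables is dual to multiplication by $c_r$. The action of $\Gamma$ on $\pi_{2l}E=\tilde E^0(S^{2l})\cong\OO$ is dual to $y\mapsto c_r^l\,t(y)$.
\item[(P2)] The homotopy of the free algebra on an odd class is exterior on its primitives. In degree $-1$, suspension identifies these with $\Gamma$.
\item[(P3)] The $\Gamma$-module $\OO$ with trivial operations has a Koszul resolution $\Gamma\otimes_\OO C_\bullet$. Here $C_j$ is finite free over $\OO$, lies in weight $p^j$, and is zero for $j>h$. Its dual $\St_j$ is the quotient of $A_1^{\otimes j}$ by the images of the composition maps $A_2\to A_1\otimes A_1$ in adjacent factors.
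\end{enumerate}

\begin{proposition}\label{cells}
There are algebras $E=B_{-1},B_0,\dots,B_h=E\oplus\Sigma^{-1}E$ and cofiber sequences $\PP(\Sigma^{j-2}C_j)\to B_{j-1}\to B_j$. Up to sign, the connecting map $\PP(\Sigma^{j-1}C_j)\to\PP(\Sigma^{j-1}C_{j-1})$ is the $j$-fold suspension of the map $\PP(\Sigma^{-1}C_j)\to\PP(\Sigma^{-1}C_{j-1})$ given by the Koszul differential. The algebra $E[x]$ has cells only in weights $1,p,\dots,p^h$.
\end{proposition}

\begin{proof}
Let $N_\bullet$ be the simplicial $\Gamma$-module corresponding to the Koszul resolution. The map $N_\bullet\to\OO$ is an $\OO$-linear homotopy equivalence, so $\Lambda(N_\bullet)\to\Lambda(\OO)$ is a trivial Kan fibration.

We realize it by a simplicial algebra $R_\bullet$ over $E\oplus\Sigma^{-1}E$. Suppose that this is done below simplicial degree $j$. The matching maps so far are surjective on homotopy, so the homotopy of the $j$th matching object is the algebraic matching object. Let $R_j$ be the coproduct of the latching object with $\PP(\Sigma^{-1}C_j)$, and map the new generators to the matching object as $N_\bullet$ prescribes. By (P2), this realizes $\Lambda(N_j)$ and its simplicial operators. Then $|R_\bullet|\simeq E\oplus\Sigma^{-1}E$.

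Let $B_j$ be the $j$-skeleton, formed in algebras. For $j\geq1$, all faces but one are null on the new generators, so $B_j$ is the cofiber of a map $\Sigma^{j-1}\PP(\Sigma^{-1}C_j)\to B_{j-1}$. The connecting map is the $j$-fold suspension of the remaining face. This is the usual description of $d_1$ for the cosimplicial space $\Map(R_\bullet,Z)$ \cite[Ch.~X]{BK}, which is natural in $Z$.

Finally, any algebra is built functorially by attaching one free algebra in each weight $w$, with cells given by the weight $w$ part of its derived indecomposables. Derived indecomposables commute with suspension, and $\Sigma E[x]\simeq E\oplus\Sigma^{-1}E$ by periodicity. The last claim follows.
\end{proof}

The central subgroup $\F^\times$ of the Morava stabilizer group fixes every subgroup of $G$, so it acts trivially on $\Gamma$. The construction of the $B_j$ can therefore be carried out over $E^{h\F^\times}$, whose homotopy is $\OO[\beta^{\pm(p-1)}]$, and we assume that it has been. The ring spectrum $K$ is defined over this ring as well. Hence $\F^\times$ acts on all the groups of curves below, compatibly with all maps.

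\subsection{Curves on a free algebra}

An element $y\in\OO$ gives a ring map $\pi_0\PP(E)\to\OO$, by evaluating operations on $y$. Reducing modulo $\m$ and recording weights gives a curve. We obtain homomorphisms $\OO\to D_{p^r}(\PP(E))$. Their kernels $J_r$ are ideals, since $\OO$ acts on $\PP(E)$ by endomorphisms. We put $J_r=\OO$ for $r<0$.

These ideals form the Witt filtration of Burklund--Schlank--Yuan \cite{BSY}, studied further in \cite{RezkWitt,Taccani}. The surjectivity in the next proposition is their cofreeness theorem. Let $\tilde G$ be the deformation over $\Z_p$ given by $u_i=0$, and let $S_r=\Z_p\otimes_sA_r$.

\begin{proposition}\label{witt}
\begin{enumerate}
\item The natural map and $t$ induce isomorphisms
$$D_{p^r}(\PP(E))\cong\OO/J_r\cong S_r/(pc_r).$$
\item The ideals $J_r$ tend to zero in the $\m$-adic topology.
\item $J_r$ is generated by a regular sequence $f^{(r)}=(f_1^{(r)},\dots,f_h^{(r)})$. For $r\geq1$ we have $t(f^{(r)})=T_r\,s(f^{(r-1)})$ for a matrix $T_r$ over $A_1$ which, modulo $s(J_{r-1})$, is lower triangular with all diagonal entries $c_1$.
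\end{enumerate}
\end{proposition}

\begin{proof}
(1) By rigidity, there is at most one isogeny of degree $p^r$ from $\tilde G$ to a given deformation. So $t:\OO\to S_r$ is surjective.

Let $\psi\in A_r\otimes\pi_0\PP(E)$ be the universal primitive of weight $p^r$, whose value on $y$ is $t(y)$. It is a polynomial without constant term in the generators $\theta_i$ of weight at most $p^r$. Its differential is translation invariant and, by (P1), divisible by $c_r$ at the origin. Hence all its partial derivatives are divisible by $c_r$. For a monomial $a\theta^\alpha$ of $\psi$ with $\alpha_i\geq1$, this says that $c_r$ divides $\alpha_ia$. If $y\in J_r$, every $\theta_j(y)$ maps into $p\Z_p$, so $\theta^\alpha(y)$ maps into $p^{\alpha_i}\Z_p\subseteq p\alpha_i\Z_p$. Thus $t(J_r)\subseteq pc_rS_r$.

The length of $S_r/(pc_r)$ is $\nu_r$ plus the valuation of the norm of $c_r$. At a subgroup of $\tilde G$, the value of $c_r$ is a unit times the product of the coordinates of its nonzero points. The product of the coordinates of all points of exact order $p^i$ has valuation $1$, and each such point lies in $\nu_{r-i}$ subgroups of order $p^r$. So the length is $\nu_0+\dots+\nu_r$. By (P1), this is also the length of $D_{p^r}(\PP(E))$. The ring $\OO/J_r$ injects into one of these groups and surjects onto the other, so both maps are bijective.

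(2) Over $\OO/\m^a$, some power of $p$ lifts to an isogeny $\tilde G\to G$, by Drinfeld's rigidity lemma. Recall that $p$ is the $h$th power of Frobenius on the Honda group. Multiplying the isogeny by $p^a$ makes its derivative zero. By (1), some $J_r$ lies in $\m^a$.

(3) Let $I_r=\ker(\OO\to S_r)$, the ideal of the locus on which there is an isogeny $\tilde G\to G$ of degree $p^r$. By Grothendieck--Messing theory \cite{Messing}, the obstruction to lifting this isogeny to $\OO/I_r^2$ is a linear map from the Hodge filtration of $\tilde G$, which is $\Z_p^{h-1}$, to $\mathrm{Lie}(G)\otimes I_r/I_r^2$. Its $h-1$ components generate $I_r/I_r^2$, since the isogeny lifts where they vanish. Lift them to generators $f_1^{(r)},\dots,f_{h-1}^{(r)}$ of $I_r$, and let $f_h^{(r)}$ lift $pc_r$. These $h$ elements generate an ideal of finite colength, so they form a regular sequence.

Let $\mathfrak a=s(I_{r-1})A_1$. Composition with the universal isogeny over $A_1$ multiplies both obstructions and derivatives by $c_1$. So $t(f_i^{(r)})\equiv c_1s(f_i^{(r-1)})$ modulo $\mathfrak a^2$ for $i<h$, and modulo $\mathfrak a$ for $i=h$.
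\end{proof}

\subsection{Koszul complexes in large weight}

For $l\geq0$, let $\KK(l)=\Hom_\Gamma(\Gamma\otimes C_\bullet,\pi_{2l}E)$. Its term $\St_j$ consists of the functions on chains $G_j\to\dots\to G_0$ of isogenies of degree $p$, modulo functions independent of some $G_i$ with $0<i<j$. The differential pulls back to longer chains and multiplies by the $l$th power of the derivative of $G_{j+1}\to G_j$. The ring $\OO$ acts through $G_j$ by $s$ and through $G_0$ by $t$, and the differential is linear for $t$. Let $\KK(l,r)$ be the quotient complex with terms $\St_j/s(J_{r-j})\St_j$.

Via $t$, the ring $A_r$ classifies subgroups of order $p^r$ of the dual $p$-divisible group $G^\vee$. These form a projective $\OO$-scheme with one geometric point over $\m$, so $A_r$ is finite via $t$. Modules over $A_r$ that are finite free via $s$ have depth $h$, so they are also free via $t$. Thus $\KK(l)$ is a complex of finite free $\OO$-modules in degrees $0,\dots,h$.

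\begin{lemma}\label{support}
The cohomology of $\KK(l)$ has finite length and is concentrated in degree $h$.
\end{lemma}

\begin{proof}
By the acyclicity lemma it suffices to prove finite length. So we show that $\KK(l)\otimes_\OO\Bbbk$ is acyclic for every algebraically closed field $\Bbbk$ over a nonclosed point of $\Spec\OO$.

By (P3), we may replace the Koszul complex by the cobar complex, in which the isogenies have arbitrary degree. This commutes with base change, as one sees by filtering by the total degree of the chain. Let $\mathcal P$ be the scheme of nonzero finite subgroups of $G_\Bbbk^\vee$, ordered by inclusion. For $N\in\mathcal P$, let $\omega_N$ be the cotangent line of the dual of $G_\Bbbk^\vee/N$. The cobar complex is the fiber of the map from $\omega_0^l$ to the cochains on the nerve of $\mathcal P$ with coefficients in the covariant system $\omega_N^l$.

The group $G_\Bbbk$ has a nonzero \'etale part, so we may choose $\mu_p\subseteq G_\Bbbk^\vee$. The multiplicative part of a family of finite subgroups is rigid, so $N\cap\mu_p$ is locally constant on $\mathcal P$. Hence $N\mapsto N+\mu_p$ is a map of schemes. It is left adjoint to the inclusion of the subscheme $\mathcal P'$ on which $N\supseteq\mu_p$. The map $\omega_N\to\omega_{N+\mu_p}$ is induced by an \'etale isogeny, so it is an isomorphism. The simplicial homotopy given by the adjunction therefore identifies the cochains of $\mathcal P$ with those of $\mathcal P'$. As $\mathcal P'$ has the least element $\mu_p$, these reduce to $\omega^l_{\mu_p}\cong\omega_0^l$.
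\end{proof}

\begin{proposition}\label{limit}
Fix $l$. For all sufficiently large $r$ and $0\leq j\leq h$,
$$\len H^j\KK(l,r)=\binom hj\binom{l+h-j}{h}.$$
The colimit of the maps $p:\KK(l,r)\to\KK(l,r+1)$ has cohomology only in degree $0$.
\end{proposition}

\begin{proof}
Let $\kappa(l)=\len H^h\KK(l)$, and take $r>h$. Resolve the $j$th term of $\KK(l,r)$ by the Koszul complex $F^{j,i}=\St_j\otimes\Lambda^i(\OO^h)$ of the sequence $s(f^{(r-j)})$, with differential $\partial_0$. Up to sign, the differential of $\KK(l,r)$ lifts to $\partial_1=c_1^l\,\Lambda^i(T_{r-j})$. Wall's construction \cite{Wall} supplies maps $\partial_a:F^{j,i}\to F^{j+a,i+a-1}$ for $a\geq2$ such that $\partial^{(r)}=\sum_a\partial_a$ is a differential and $(F,\partial^{(r)})\simeq\KK(l,r)$. Here $F^{j,i}$ has degree $j-i$.

The finite free $\OO$-module $F$ does not depend on $r$, and $\OO$ is compact. So every infinite sequence of values of $r$ has a subsequence along which $\partial^{(r)}$ converges, say to $\partial$. By Proposition \ref{witt}, in the limit $\partial_0$ vanishes and the matrices $T$ are triangular. Thus $\partial$ does not decrease $i$, and the $i$th graded piece of $(F,\partial)$ is an iterated extension of $\binom hi$ shifted copies of $\KK(l+i)$. By Lemma \ref{support}, this piece has cohomology only in degree $h-i$. A differential between the pieces would increase both $i$ and the degree, so there are none. Hence
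\begin{equation}\label{kappa}
\len H^j(F,\partial)=\binom hj\kappa(l+h-j).
\end{equation}

Any differential sufficiently close to $\partial$ has cohomology of the same lengths (compare \cite{Eisenbud}). Indeed, the $\m$-adic spectral sequence of $(F,\partial)$ stabilizes at a finite page, which is supported in finitely many filtrations. A differential congruent to $\partial$ modulo $\m^a$ has the same $a$th page, and for large $a$ there is no room for later differentials. Since the original sequence was arbitrary, \eqref{kappa} gives the length of $H^j\KK(l,r)$ for all large $r$.

We next determine $\kappa$. The kernel of $D_{p^r}\to D_{p^{r-1}}$ on $\PP(E)$ is a vector space, so $pJ_{r-1}\subseteq J_r$. Counting lengths in Proposition \ref{witt}(1) shows that
$$0\to\OO/J_{r-1}\xrightarrow{\ p\ }\OO/J_r\to S_r/p\to0$$
is exact. So $p:\KK(0,r-1)\to\KK(0,r)$ is injective, and its cokernel has terms $\St_j\otimes S_{r-j}/p$. This cokernel is $\Hom_\OO(-,\F)$ applied to the weight $p^r$ part of the Koszul resolution, so it is acyclic for $r>0$. Therefore $\KK(0,r)\simeq\KK(0,0)=\F$.

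By \eqref{kappa}, $\kappa(0)=\dots=\kappa(h-1)=0$. The Euler characteristic of $\KK(l,r)$ does not depend on $l$, so it is $1$. By \eqref{kappa} again, the $h$th difference of $\kappa$ is identically $1$. Thus $\kappa(l)=\binom lh$.

For the last claim, each $\OO/J_r$ is a complete intersection, so it has simple socle. Their union along the maps $p$ therefore embeds in the injective hull $H^h_\m(\OO)$ of $\F$. By length, the image of $\OO/J_r$ is the annihilator of $J_r$, so the union is the whole hull by Proposition \ref{witt}(2). The colimit complex thus has terms $H^h_\m(\St_j)$. Its cohomology has finite length, by the first claim. Its Matlis dual is a finite free complex of length $h$ with homology of finite length, and the acyclicity lemma applies.
\end{proof}

\subsection{Finiteness}

\begin{proof}[Proof of Theorem \ref{finite}]
For $m\leq1$ the claims follow from the series given in \S\ref{hopf} and Lemma \ref{euler}. Let $m\geq2$, so that $H_m=K\Sigma^mB_h$.

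Apply $D_{p^r}$ to the suspensions of the cofiber sequences of Proposition \ref{cells}. By Theorem \ref{exact} we obtain an exact couple. The group $D_{p^r}(\PP(\Sigma^{m+j-1}C_j))$ vanishes if $m+j-1$ is odd, by (P2). If $m+j-1=2l$, it is the quotient $\St_j/s(J_{r-j})\St_j$ of $\Hom(C_j,\pi_{2l}E)$, by Proposition \ref{witt}(1). This quotient map assigns a curve to each unweighted $E_\infty$-map to $E$, so it is natural for all maps of algebras. By Proposition \ref{cells}, the resulting spectral sequence has the form
$$E_2^{j,l}=H^j\KK(l,r)\Longrightarrow D_{p^r}(H_m),\qquad m=2l+1-j\geq2.$$
There is no difficulty at the edge $m=2$. The terms with $m=1$ are defined by the same formula, and obstructions are $d_1$-cycles by functoriality alone.

By Proposition \ref{limit}, for large $r$ the terms contributing to $H_m$ have total length
$$\sum_{j+2a=m-1}\binom hj\binom{a+h}{h},$$
where $a=l-j\geq0$. This is the coefficient of $z^{m-1}$ in $(1+z)^h(1-z^2)^{-h-1}$, which is $e(m)$.

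By Lemma \ref{euler}, the length of $D_N(H_m)$ is nondecreasing in $N$. So it is at most $e(m)$ for all $N$, and $H_m$ has finitely many odd generators. The same lemma shows that the eventual length is the order of the pole of $P(H_m)$. Since $p^{e(m)}$ kills every $D_N(H_m)$, we obtain (2).

The central element $\lambda\in\F^\times$ acts on $\pi_{2l}E$, and hence on $E_2^{j,l}$, by the $l$th power of its Teichm\"uller lift. A higher differential goes from $(j,l)$ to $(j+2i+1,l+i)$ with $i\geq1$, so it vanishes unless $p-1$ divides $i$. In particular it raises $j$ by at least $2p-1$. For large $r$, the nonzero terms of total degree $m$ have $j<m$. So if $m<2p$, no differential enters or leaves total degree $m$. This completes the proof of (1).

Finally, regard a curve as an element of $H_m^\vee[\tau]/\tau^{N+1}$. Its $p$th power is well defined modulo $\tau^{pN+1}$, which gives natural maps $D_N\to D_{pN}$. On the first page of the spectral sequence, these are the maps $p:\KK(l,r)\to\KK(l,r+1)$. If $m$ is even, only odd $j$ contribute, so $\colim_rD_{p^r}(H_m)=0$ by Proposition \ref{limit}. Thus the curves of length $p^r$ have nilpotent coefficients in positive weight. These coefficients generate $(H_m^{\ev})^\vee$, since $D_{p^r}$ is the sum of the components of the Dieudonn\'e module in weights $p^{r-1}<w\leq p^r$ \cite{Schoeller}. This proves (3).
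\end{proof}

\end{document}
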